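\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\title{The quantum XY model on $\Z^d$: Vortex ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the infinite-volume ground states of the quantum XY model, a lattice model of a superfluid. We show that they need not be translation invariant, or even periodic. In dimension three and for large spin, we construct a ground state with a quantized vortex line pinned to a prescribed column of the lattice. In every dimension $d\ge4$, we construct non-periodic ground states for all values of the spin, including the case of hard-core bosons. The vortex is created by one quantum of flux through a large torus. It is kept in place by reflection positivity along its core and, in dimension three, by a contour estimate that requires neither a spectral gap nor positive weights.
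\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.} 82B10, 82B20, 82B26, 81R30.}

\section{Introduction}

In this paper, we construct ground states of the quantum XY model that contain a vortex. For spin $1/2$, this model describes hard-core bosons at half filling. Its rotational symmetry is broken in the ground state for every spin and every $d\ge2$ \cite{DLS,KLS}, so it is one of the few microscopic models in which Bose--Einstein condensation is well understood. Quantized vortices are the characteristic defects of a condensate. We ask whether a vortex can withstand quantum fluctuations in infinite volume and thereby break translation invariance.

The known non-translation-invariant ground states of Heisenberg-type models describe interfaces, in the spirit of Dobrushin \cite{Dob}. They occur for easy-axis anisotropy \cite{ASW,GW,BCF}. In one dimension the picture is complete for the ferromagnetic XXZ chain \cite{Mat,KN}, and the spin-$1/2$ XY chain has a unique ground state \cite{AM}. For the classical XY model, Fr\"ohlich and Pfister \cite{FP} showed that spin waves destroy interfaces, and discussed vortices as a possible source of non-translation-invariant states in high dimension. Recently, Garban and de Montgolfier \cite[Proposition 1.4]{GM} constructed non-constant minimizers of the classical energy, in which there are no fluctuations to control. To our knowledge, for the quantum XY model it has remained open in every dimension $d\ge2$, and for every spin, whether all ground states are translation invariant.

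Let $\mathbf S_x=(S^1_x,S^2_x,S^3_x)$, $x\in\Z^d$, be spin operators of magnitude $S\in\{\frac12,1,\frac32,\dots\}$, and set $s_x=\mathbf S_x/S$. A bar denotes the first two components of a vector, so that $\bar s_x=(s^1_x,s^2_x)$. The Hamiltonian is
\begin{equation}\label{H}
H=-S\sum_{\{x,y\}}\bar s_x\cdot\bar s_y ,
\end{equation}
where the sum is over nearest-neighbor edges. The prefactor has no effect on the set of ground states.

\begin{definition}
A state $\omega$ is a ground state if
\begin{equation}\label{gs}
\omega(A^*[H,A])\ge0\quad\mbox{for every local observable }A.
\end{equation}
It is periodic if it is invariant under translations by $\ell\Z^d$ for some $\ell\ge1$.
\end{definition}

To say what a vortex is, we measure the directions of the spins. For $n\in\mathbb S^2$, let $|n\rangle$ be the coherent state, that is, the unit vector with $n\cdot\mathbf S|n\rangle=S|n\rangle$. Let $dn$ be the uniform measure on $\mathbb S^2$ of total mass $2S+1$. For a finite set $B$ and a configuration $n=(n_x)$, put
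$$
\Pi_B(n)=\bigotimes_{x\in B}|n_x\rangle\langle n_x|.
$$
Since $\int|n\rangle\langle n|\,dn=1$, the densities $\omega(\Pi_B(n))$ define a probability measure $\PP_\omega$ on configurations, the Husimi measure of $\omega$.

Let $\theta_x$ be the polar angle of $\bar n_x$. For an oriented edge, let $\alpha(x,y)\in(-\pi,\pi)$ represent $\theta_y-\theta_x$ modulo $2\pi$; it is defined almost everywhere. We call the first two coordinate directions \emph{horizontal} and the others \emph{vertical}. The winding number of a horizontal plaquette $p$, traversed counterclockwise, is
$$
q(p)=\frac1{2\pi}\sum_{(x,y)\in\partial p}\alpha(x,y)\in\{-1,0,1\}.
$$
Let $p_0$ be the horizontal plaquette at the origin. Our main result is the following.

\begin{theorem}\label{thm.main}
Let $d=3$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that $\PP_\omega(q(p)\ne0)\le C/S$ for every periodic ground state $\omega$ and every horizontal plaquette $p$.
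\item[(ii)] For every $\varepsilon>0$ there is $S_0$ such that, for all $S\ge S_0$, there is a ground state $\omega$ that is invariant under vertical translations and satisfies
$$
\PP_\omega(q(p_0)=1)\ge1-\varepsilon .
$$
\end{enumerate}
\end{theorem}

Thus, a straight vortex line passes through the column above $p_0$. In Section~\ref{sec.high}, we treat $d\ge4$ without any restriction on the spin (Theorem~\ref{thm.high}). The two theorems together give the following answer to the question above.

\begin{cor}\label{cor.main}
Suppose that $d\ge4$ and $S$ is arbitrary, or that $d=3$ and $S$ is sufficiently large. Then the quantum XY model has a pure ground state that is not periodic.
\end{cor}

\begin{remark}
The cases $d=2$, and $d=3$ with small spin, are not settled here. Our results describe the core of the vortex; we make no claim about its far field.
\end{remark}

We use reflection positivity only in the directions parallel to the vortex. This idea is due to Shlosman and Vignaud \cite{SV}, who applied it to classical interfaces. For $d=3$ it does not suffice, because the infrared integral for a line diverges. The line has to be pinned by the lattice, and we prove this by a contour argument in imaginary time. Coherent states were combined with contour estimates in \cite{BCS}, in the regime $\beta\ll\sqrt S$, which excludes ground states. A different Peierls argument for gapless quantum magnets was developed in \cite{YL}.

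The paper is organized as follows. Section~\ref{sec.prelim} collects facts about ground states and introduces the flux. In Section~\ref{sec.GD}, we prove Gaussian domination in finite and infinite volume. In Section~\ref{sec.classical}, we show that a classical vortex meets an energy barrier when it crosses an edge. Section~\ref{sec.hist} turns this barrier into a bound on the weights of histories in imaginary time. Theorem~\ref{thm.main} is proved in Section~\ref{sec.proof}, and Section~\ref{sec.high} deals with higher dimensions.

\section{Ground states and flux}\label{sec.prelim}

We use the following standard facts \cite[\S\S4.3, 5.3.3, 6.2.7]{BR}.
\begin{enumerate}
\item[G1.] The ground states form a weak$^*$ compact face of the state space. Each of them satisfies $\omega([H,A])=0$ for all local $A$.
\item[G2.] Among the states that agree with it outside a finite set, a ground state minimizes the energy of the edges meeting that set.
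\item[G3.] In an extreme point of the set of states invariant under a lattice of translations (an \emph{ergodic} state), the box averages of a local observable along that lattice converge in mean square to its expectation.
\end{enumerate}
For coherent states we have \cite{Lieb}
\begin{equation}\label{symbols}
\langle n|s|n\rangle=n,\qquad \int n\,|n\rangle\langle n|\,dn=\frac S{S+1}\,s .
\end{equation}

Let $\T_L=\Z/L\Z$, $L\ge4$. Choose phases $a_{uv}=-a_{vu}$ on the edges of $\T_L^2$ whose sum around every plaquette is $2\pi/L^2$ modulo $2\pi$. This is possible because the total flux is $2\pi$. By a \emph{flux lattice} we mean $\T_L^2\times\T_N^{d-2}$, with $N\ge4$ even, or $\T_L^2\times\Z^{d-2}$. Its horizontal edges carry these phases, and $a=0$ on its vertical edges. On a flux lattice, the Hamiltonian and the classical energy are
$$
H=-S\sum_{\{x,y\}}\bar s_x\cdot\rho_{xy}\bar s_y,\qquad
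\cE(n)=-\sum_{\{x,y\}}\bar n_x\cdot\rho_{xy}\bar n_y,
$$
where $\rho_{xy}$ is the rotation of $\R^2$ through the angle $-a_{xy}$. On a finite lattice, $E_0$ denotes the lowest eigenvalue of $H$.

On a flux lattice, $\alpha(x,y)\in(-\pi,\pi)$ represents $\theta_y-\theta_x-a_{xy}$, and we set
$$
q(p)=\frac1{2\pi}\Big(\frac{2\pi}{L^2}+\sum_{(x,y)\in\partial p}\alpha(x,y)\Big)\in\Z .
$$
Each edge occurs in two plaquettes with opposite orientations. Therefore, in every horizontal layer,
\begin{equation}\label{degree}
\sum_p q(p)=1 .
\end{equation}

Rotating the spins about the third axis, by angles that depend only on the horizontal position, changes $a$ by a gradient and preserves $\alpha$ and $q$. In this way we can arrange that $|a|\le2\pi r/L^2$ within horizontal distance $r$ of a given site, for all $r<L/2-1$. We call this the \emph{local gauge} at that site. Whenever $L\to\infty$, we take a chosen site as the origin and use its local gauge. Then $[H,A]$ converges in norm to the commutator with \eqref{H} for each local $A$. In particular, limits of ground states are ground states. We need slightly more.

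\begin{lemma}\label{lem.limit}
Let $\xi_j$ be unit vectors on finite flux lattices with $L_j,N_j\to\infty$ and $\langle\xi_j,(H-E_0)\xi_j\rangle\to0$. Average the corresponding states over vertical translations. Every weak$^*$ limit point is a ground state of \eqref{H} that is invariant under vertical translations.
\end{lemma}

\begin{proof}
Choose $\kappa_j\to0$, $\kappa_j>0$, with $\langle\xi_j,(H-E_0)\xi_j\rangle\le\kappa_j^2$. The spectral projection of $\xi_j$ onto $\{H-E_0\le\kappa_j\}$ differs from $\xi_j$ by at most $\kappa_j^{1/2}$. So we may assume that $\|(H-E_0)\xi_j\|\to0$. Then
$$
\langle\xi_j,A^*[H,A]\xi_j\rangle=\langle A\xi_j,(H-E_0)A\xi_j\rangle-\langle A^*A\xi_j,(H-E_0)\xi_j\rangle .
$$
The first term is nonnegative. The second tends to zero, uniformly over the vertical translates of $A$.
\end{proof}

\section{Gaussian domination}\label{sec.GD}

Call an edge \emph{admissible} if it is a vertical edge of a flux lattice, or any edge of $\Z^d$ or $\T_N^d$ without flux. Let $d'$ be the number of admissible directions, so that $d'=d-2$ or $d'=d$. Orient the edges, and write $\nabla_e$ for the difference along $e$. For a finitely supported $\R^2$-valued function $h$ on admissible edges, set
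$$
V_h=S\sum_e\Big(h_e\cdot\nabla_e\bar s-\tfrac12|h_e|^2\Big).
$$
The first lemma is that of Dyson, Lieb, and Simon \cite{DLS}. We recall its proof to show that the flux does no harm.

\begin{lemma}\label{lem.GD}
On a finite flux lattice, and on $\T_N^d$ with $N$ even, $H-E_0\ge V_h$.
\end{lemma}

\begin{proof}
Choose a basis in which $s^1$ and $s^2$ are real symmetric matrices. The term of an admissible edge in $H-V_h$ is
$$
\tfrac S2|\nabla_e\bar s-h_e|^2-\tfrac S2\big(|\bar s_x|^2+|\bar s_y|^2\big).
$$
The remaining terms are real and are the same in all horizontal layers. By \cite[Lemma 4.1]{DLS}, for real symmetric matrices $A,B,C_i$ and real numbers $h_i$, the function
$$
z(A,B,h)=\operatorname{Tr}\exp\Big(A\otimes1+1\otimes B-\sum_i(C_i\otimes1-1\otimes C_i-h_i)^2\Big)
$$
satisfies $z(A,B,h)^2\le z(A,A,0)\,z(B,B,0)$.

Let $Z(h)=\operatorname{Tr}e^{-\beta(H-V_h)}$. It tends to zero as $h\to\infty$. Take a maximizer with the fewest nonzero entries, and suppose that $h_e\ne0$. Cut the lattice into equal halves by two planes, one of which bisects $e$. The inequality gives $Z(h)^2\le Z(h^+)Z(h^-)$, where $h^\pm$ are the two reflected fields and vanish on the cut. Both are maximizers, and one of them has fewer nonzero entries than $h$. This contradiction shows that $Z(h)\le Z(0)$. Now let $\beta\to\infty$.
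\end{proof}

The next lemma applies to all periodic ground states, whether or not they are limits of ground states on tori.

\begin{lemma}\label{lem.localGD}
Let $\omega$ be a ground state on $\Z^d$ or on $\T_L^2\times\Z^{d-2}$ that is periodic in the admissible directions. Then, for every local $A$,
\begin{equation}\label{localGD}
\omega(A^*[H,A])\ge\omega(A^*V_hA).
\end{equation}
\end{lemma}

\begin{proof}
Take an even period $\ell$ so large that the supports of $A$ and $h$, with their neighbors, lie in one period cell. For small $t$, put $A_1=tA$ and $A_0=(1-t^2A^*A)^{1/2}$. Restrict $\omega$ to a union of cells forming a box of side $N$ in the admissible directions, and regard it as a state on the corresponding torus. By G2, its energy is $E_0+O(N^{d'-1})$.

For a string $o$ of zeros and ones indexed by the cells, let $A_o$ be the product of the corresponding translates of $A_0$ and $A_1$. Let $h^o$ be the sum of the translates of $h$ over the cells marked $1$. By Lemma~\ref{lem.GD},
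$$
\sum_o\omega\big(A_o^*(H-E_0-V_{h^o})A_o\big)\ge0 .
$$
Since $A_0^*A_0+A_1^*A_1=1$, the left-hand side equals
$$
O(N^{d'-1})+(N/\ell)^{d'}\Big(\sum_{i=0,1}\omega(A_i^*[H,A_i])-t^2\omega(A^*V_hA)\Big).
$$
Letting $N\to\infty$ shows that the bracket is nonnegative. By G1,
$$
\omega(A_0^*[H,A_0])=-\tfrac{t^2}2\,\omega([H,A^*A])+O(t^4)=O(t^4).
$$
Divide by $t^2$ and let $t\to0$.
\end{proof}

\section{The classical energy barrier}\label{sec.classical}

A classical vortex can leave its plaquette only when the spins at the ends of an edge are antiparallel, or when a spin points to a pole. We show that neither happens in a \emph{minimizer}, that is, in a configuration whose energy cannot be lowered by changing finitely many spins. The reason is that the effective resistance between neighbors in $\Z^2$ is exactly $1/2$.

\begin{lemma}\label{lem.barrier}
Let $n:\Z^2\to\mathbb S^2$ be a minimizer, with $a=0$. Then $n_x^3=0$ at every site, and $\bar n_x\cdot\bar n_y>-1$ on every edge.
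\end{lemma}

\begin{proof}
For an edge $e=\{v,w\}$, put $c_e=\bar n_v\cdot\bar n_w\le1$. Rotate each $n_v$ about the third axis through the angle $t\varphi(v)$, where $\varphi$ has finite support. The second derivative at $t=0$ gives
\begin{equation}\label{hessian}
\sum_ec_e(\nabla_e\varphi)^2\ge0 .
\end{equation}
Suppose that $c_{e_0}=-1$ for $e_0=\{x,y\}$. We may take $x=(0,0)$ and $y=(1,0)$.

The potential kernel $\mathfrak a$ of the simple random walk satisfies $\Delta\mathfrak a=4\delta_0$, $\mathfrak a(0)=0$, $\mathfrak a(1,0)=1$, $\mathfrak a(1,1)=4/\pi$, and $\mathfrak a(v)=\frac2\pi\log|v|+\mathrm{const}+O(|v|^{-2})$ \cite{Spi,LL}. Set
$$
\varphi(v)=\tfrac14\big(\mathfrak a(v-y)-\mathfrak a(v-x)\big).
$$
Then $\varphi=O(|v|^{-1})$ and $\nabla\varphi=O(|v|^{-2})$, so $\varphi$ is a limit in energy of finitely supported functions. Hence \eqref{hessian} holds for $\varphi$. Since $-\Delta\varphi=\delta_x-\delta_y$, we have $\sum_e(\nabla_e\varphi)^2=\varphi(x)-\varphi(y)=\frac12$. Therefore,
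$$
0\le\tfrac12-2\big(\tfrac12\big)^2-\sum_{e\ne e_0}(1-c_e)(\nabla_e\varphi)^2=-\sum_{e\ne e_0}(1-c_e)(\nabla_e\varphi)^2 .
$$
Along the path $x,(0,1),(1,1),y$, the function $4\varphi$ takes the distinct values $1,\ \frac4\pi-1,\ 1-\frac4\pi,\ -1$. Thus $c_e=1$ on the three edges of this path. This gives $\bar n_x=\bar n_y$, a contradiction.

Now suppose that $n_x^3\ne0$. The energy is an affine function of $\bar n_x$ and is minimal at an interior point of the unit disk. So it does not depend on $n_x$, and any change of $n_x$ gives another minimizer. Let $y$ be a neighbor of $x$. If $n_y$ lies on the equator, replace $n_x$ by $-n_y$. Otherwise, first move $n_x$ to the equator, and then replace $n_y$ by the opposite vector. In both cases we obtain a minimizer with $c_{\{x,y\}}=-1$, which is impossible.
\end{proof}

From here until Section~\ref{sec.high}, $d=3$. Let $R\ge2$ be an integer, let $\delta=1/R$, and let $Q_R(x)$ be the cube of $\ell^\infty$-radius $R$ centered at $x$.

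\begin{definition}
A site $x$ is \emph{rough} for a configuration $n$ if one of the following holds:
\begin{itemize}
\item $|n_x^3|\ge1/2$;
\item $\bar n_x\cdot\rho_{xy}\bar n_y\le-|\bar n_x||\bar n_y|\cos\delta$ for a horizontal edge $\{x,y\}$;
\item $|\bar n_x-\bar n_y|\ge\delta/2$ for a vertical edge $\{x,y\}$.
\end{itemize}
It is \emph{costly} if one of the following holds:
\begin{itemize}
\item[(a)] $|\nabla_e\bar n|\ge\delta/2$ for a vertical edge $e\subset Q_R(x)$;
\item[(b)] $\cE$ can be lowered by at least $\delta/2$ by changing $n$ in $Q_{R-1}(x)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem.costly}
There is $R$ such that every rough site is costly, both on $\Z^3$ and on all finite flux lattices with $L,N\ge4R^2$.
\end{lemma}

\begin{proof}
Otherwise, there are counterexamples with $R\to\infty$. Center them at the site in question, use the local gauge, and pass to a limit $n$ on $\Z^3$. Since (a) and (b) fail, $\bar n$ does not depend on the vertical coordinate, and $n$ is a minimizer. The third alternative in the definition of roughness implies (a). Hence either $|n_0^3|\ge1/2$, or $\bar n_0\cdot\bar n_y=-|\bar n_0||\bar n_y|$ for a horizontal neighbor $y$ of $0$.

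This contradicts Lemma~\ref{lem.barrier} once we check that a horizontal layer of $n$ is a minimizer on $\Z^2$. Suppose that a change on a finite set $D$ lowers the energy of the layer by $\eta>0$. Since the energy is affine in each $\bar n_v$, we may take the new spins on the equator. Make the same change in $m$ consecutive layers. The vertical edges between changed sites then have the lowest possible energy. Each of the $2|D|$ vertical edges at the two ends costs at most $2$. The total energy decreases if $m\eta>4|D|$, a contradiction.
\end{proof}

We fix this $R$. Until Section~\ref{sec.high}, finite flux lattices have $L,N\ge4R^2$, and the positive constants $c,C,c_0,C_0,C_1$ do not depend on $S$, $L$, or $N$. The values of $c$ and $C$ may change from line to line. For a set $B$ and a configuration $n$, define
$$
\cN=\sum_{x\in B}(S-n_x\cdot\mathbf S_x)\ge0 .
$$
This operator counts the deviations from $n$ in $B$, and $\cN\,\Pi_B(n)=0$.

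\begin{lemma}\label{lem.energy}
On a finite flux lattice, let $x_1,\dots,x_m$ be costly sites for $n$ with disjoint cubes $Q_R(x_i)$, and let $B$ be the union of these cubes. If $S$ exceeds an absolute constant, then
\begin{equation}\label{energy}
H-E_0+C_0\,\cN\ge c_0Sm .
\end{equation}
\end{lemma}

\begin{proof}
In each cube where (a) holds, select one such edge $e$ and put $h_e=\nabla_e\bar n$. Set $h=0$ elsewhere. In each of the other cubes, select an improved configuration $n'$ as in (b). Let $U$ be a product of one-site rotations that take $n_x$ to $n_x'$ at the changed sites. Adding the inequalities $H-E_0\ge V_h$ and $H-E_0\ge H-U^*HU$ gives
$$
2(H-E_0)\ge S\sum_{i=1}^mP_i(s).
$$
Here $P_i$ is a polynomial in the spins of $Q_R(x_i)$ with bounded coefficients. Its monomials have degree at most two and contain at most one factor from each site. Moreover, $P_i(n)$ equals $|h_e|^2/2$ or $\cE(n)-\cE(n')$, so $P_i(n)\ge\delta^2/8$.

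Let $\xi$ be a unit vector, and put $\nu_x=\langle\xi,(1-n_x\cdot s_x)\xi\rangle$. Since $s_x\cdot s_x=1+1/S$,
$$
\sum_{j=1}^3\|(s_x^j-n_x^j)\xi\|^2=2\nu_x+1/S .
$$
Using $\|s_x^j\|=1$, we obtain for large $S$
$$
\langle\xi,P_i(s)\xi\rangle\ge\frac{\delta^2}8-C\sum_{x\in Q_R(x_i)}\sqrt{2\nu_x+1/S}\ge\frac{\delta^2}{16}-2C_0\sum_{x\in Q_R(x_i)}\nu_x .
$$
Sum over $i$, and use $S\sum_{x\in B}\nu_x=\langle\xi,\cN\xi\rangle$.
\end{proof}

\section{Histories in imaginary time}\label{sec.hist}

In this section, we work on $\Lambda=\T_L^2\times\T_N$ and take $S$ large enough for Lemma~\ref{lem.energy}. We first estimate the operator
$$
T=e^{-\tau(H-E_0)}
$$
by exponential conjugation, as in \cite{CT,Dav}.

\begin{lemma}\label{lem.T}
There are absolute constants $\tau,c>0$ with the following properties.
\begin{enumerate}
\item[(i)] In the setting of Lemma~\ref{lem.energy}, $\|\Pi_B(n)T\|\le e^{-cSm}$.
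\item[(ii)] If $|n_x-n_x'|\ge\delta/2$ for all $x$ in a set $B$, then $\|\Pi_B(n)T\,\Pi_B(n')\|\le e^{-cS|B|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $e^{\lambda\cN}$ multiplies the vector $s_x$, $x\in B$, by the matrix of a rotation about $n_x$ through an imaginary angle. This matrix is smooth in $\lambda$ and does not depend on $S$. Expand each of the at most $6|B|$ affected edge terms to second order in $\lambda$. The first-order term $\lambda[\cN,H]$ is skew-adjoint. Therefore,
\begin{equation}\label{conj}
\operatorname{Re}\big(e^{\lambda\cN}He^{-\lambda\cN}\big)\ge H-C_1\lambda^2S|B|,\qquad0\le\lambda\le1 .
\end{equation}

To prove (i), choose $\tau\le1$ with $C_0\tau\le1$ and $C_1(C_0\tau)^2(2R+1)^3\le c_0/2$. For a vector $\xi$, put
$$
v(t)=e^{C_0(\tau-t)\cN}e^{-t(H-E_0)}\Pi_B(n)\xi,\qquad0\le t\le\tau .
$$
Then $v(0)=\Pi_B(n)\xi$ and $v(\tau)=T\,\Pi_B(n)\xi$. By \eqref{conj} and \eqref{energy},
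$$
\frac12\frac d{dt}\|v\|^2\le-\langle v,(C_0\cN+H-E_0)v\rangle+\frac{c_0}2Sm\|v\|^2\le-\frac{c_0}2Sm\|v\|^2 .
$$
Integrating and taking the adjoint gives (i).

To prove (ii), write
$$
\Pi_B(n')T\,\Pi_B(n)=\big(\Pi_B(n')e^{-\lambda\cN}\big)\big(e^{\lambda\cN}Te^{-\lambda\cN}\big)\Pi_B(n).
$$
By \eqref{conj}, the middle factor has norm at most $e^{C_1\lambda^2S|B|}$. In the state $|n_x'\rangle$, the observable $S-n_x\cdot\mathbf S_x$ is binomial with parameters $2S$ and $|n_x-n_x'|^2/4\ge\delta^2/16$. Hence the first factor has norm at most
$$
\Big(1-\frac{\delta^2}{16}\big(1-e^{-2\lambda}\big)\Big)^{S|B|}\le e^{-\lambda\delta^2S|B|/32}.
$$
A small fixed $\lambda$ gives (ii).
\end{proof}

Let $\Omega$ be a unit vector with $H\Omega=E_0\Omega$, and let $I=\{-N,\dots,N\}$. A \emph{history} is a map $n:\Lambda\times I\to\mathbb S^2$. With $\Pi(t)=\Pi_\Lambda(n(\cdot,t))$, define a complex measure on histories by
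$$
W(dn)=\big\langle\Omega,\Pi(-N)\,T\,\Pi(-N+1)\,T\cdots T\,\Pi(N)\,\Omega\big\rangle\prod_{x,t}dn(x,t).
$$
Since $T\Omega=\Omega$, its marginal at time zero is the Husimi measure $\PP_\Omega$. We measure distances in $\Lambda\times I$ in the $\ell^\infty$ metric.

\begin{definition}
A point $(x,t)$ is \emph{bad} if $x$ is rough for $n(\cdot,t)$, or if $t<N$ and $|n(x,t)-n(x,t+1)|\ge\delta/2$.
\end{definition}

\begin{lemma}\label{lem.peierls}
Let $\Gamma\subset\Lambda\times I$, and let $D$ contain the $R$-neighborhood of $\Gamma$. Let $\cA$ be an event that depends only on the history in $D$, and on which $\Gamma$ contains at least $M$ bad points. Then, for every event $\cB$ that depends only on time zero,
$$
|W(\cA\cap\cB)|\le(2S+1)^{|D|}e^{-cSM}.
$$
\end{lemma}

\begin{proof}
Fix the history in $D$, consistent with $\cA$, and integrate over the other variables. Let $\Pi_t$ be the coherent projection on the sites of $D$ at time $t$, and put $\Pi_{N+1}=1$. For $t\ne0$, integration replaces $\Pi(t)$ by $\Pi_t$. At time zero it gives $\Pi_0O\Pi_0$, where $0\le O\le1$. Using $\Pi_t^2=\Pi_t$ and $\Omega=T\Omega$, we bound the result in absolute value by
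$$
\prod_{t\in I}\|\Pi_tT\,\Pi_{t+1}\|.
$$

Let $M_t$ be the number of bad points of $\Gamma$ at time $t$. If at least half of them are rough, they include at least $M_t/(2(4R+1)^3)$ rough sites with disjoint cubes. These sites are costly by Lemma~\ref{lem.costly}, and Lemma~\ref{lem.T}(i) applies. Otherwise, at least half of them satisfy the second condition in the definition, and Lemma~\ref{lem.T}(ii) applies. In either case the factor with index $t$ is at most $e^{-cSM_t}$. It remains to integrate over the variables in $D$, whose total mass is $(2S+1)^{|D|}$.
\end{proof}

\section{The proof of Theorem~\ref{thm.main}}\label{sec.proof}

\subsection{Periodic ground states}

We begin with (i). Let $B$ be the union of the cubes $Q_R(x)$ over the corners $x$ of $p$, and write $\Pi=\Pi_B(n)$. We claim that
\begin{equation}\label{percost}
q(p)\ne0\quad\Longrightarrow\quad\omega(\Pi[H,\Pi])\ge cS\,\omega(\Pi).
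\end{equation}
If a corner of $p$ has $|n^3|\ge1/2$, it is costly. If no corner does, then $q(p)\ne0$ forces $|\alpha|\ge\pi/2$, and hence $|\nabla_e\bar n|\ge1$, on some edge $e$ of $p$. So there are two cases.

In the first case, $|\nabla_e\bar n|\ge\delta/2$ on an edge $e\subset B$. Apply \eqref{localGD} with $A=\Pi$ and with $h$ equal to $\nabla_e\bar n$ on $e$ and zero elsewhere. By \eqref{symbols}, $\Pi V_h\Pi=\frac S2|h_e|^2\Pi$, which gives \eqref{percost}.

In the second case, (b) holds at a corner of $p$. Let $U$ be the corresponding product of rotations. Then \eqref{gs}, with $A=U\Pi$, gives
$$
\omega(\Pi[H,\Pi])\ge\omega\big(\Pi(H-U^*HU)\Pi\big)\ge\tfrac\delta2S\,\omega(\Pi).
$$
This proves the claim.

By \eqref{symbols}, $\int\Pi[H,\Pi]\,dn$ is the change in $H$ caused by replacing $s_x$ with $\frac S{S+1}s_x$ for $x\in B$. Its norm is at most $C$. Also, $\omega(\Pi[H,\Pi])\ge0$ for every $n$. Integrating \eqref{percost} gives $cS\,\PP_\omega(q(p)\ne0)\le C$, which is (i).

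\subsection{The winding numbers of a history}

We return to $\Lambda\times I$ and fix $\varepsilon\in(0,1/2)$. Write points as $(u,\zeta)$, where $u\in\T_L^2$ and $\zeta=(z,t)$ lies in the cylinder $\T_N\times I$. For a plaquette $p$ of $\T_L^2$, let $q_p(\zeta)$ be the winding number of $p\times\{\zeta\}$.

Connectivity always refers to $\ell^\infty$-distance one. A \emph{component} is a connected component of the set of bad points. A \emph{cluster} of $p$ is a connected component of the set of those $\zeta$ for which $p\times\{\zeta\}$ has a bad corner. Let $Y_p$ be the union of the clusters of $p$ that meet the circle $\{t=0\}$.

\begin{lemma}\label{lem.top}
Suppose that every component meeting time zero has fewer than $N/4$ points, and that $|Y_p|<\varepsilon N$ for all $p$. Then there is $p$ such that $q_p(z,0)\ge1$ for more than $(1-\varepsilon)N$ values of $z$.
\end{lemma}

\begin{proof}
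Define $\alpha$ on edges in the time direction as on vertical edges. Let $e$ be an oriented edge of $\T_L^2$ and $f$ an oriented edge of the cylinder. Let $q(e,f)$ be the sum of $\alpha/2\pi$ around the square $e\times f$. It is an integer, since the phases $a$ cancel. With the appropriate orientation,
\begin{equation}\label{closed}
\nabla_fq_p=\sum_{e\in\partial p}q(e,f).
\end{equation}

Suppose that $e\times f$ has no bad corner. Then $|\alpha|<\pi-\delta$ on its two horizontal sides. On each of the other two sides, $|\bar n|>\sqrt3/2$ at the ends and $|\nabla\bar n|<\delta/2$. Thus $\sqrt3\sin(|\alpha|/2)<\delta/2$, and so $|\alpha|<\delta$. It follows that $q(e,f)=0$. In particular, $\nabla_fq_p=0$ unless $f$ meets a cluster of $p$.

For a cluster $Z$ of $p$, set $j_{p,Z}(f)=\nabla_fq_p$ if $f$ meets $Z$, and $j_{p,Z}(f)=0$ otherwise. A unit square of the cylinder meets at most one cluster of $p$. So on the boundary of each unit square, $j_{p,Z}$ either equals $\nabla q_p$ or vanishes. Hence $j_{p,Z}$ has zero circulation around every unit square.

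The bad corners that give rise to $Z$ belong to a single component $K$; we write $(p,Z)\prec K$. All bad corners of a cube $p\times f$ also belong to a single component. Thus \eqref{closed} gives
$$
\sum_{Z:\,(p,Z)\prec K}j_{p,Z}(f)=\sum_{e\in\partial p}q(e,f)\,\mathbf 1\{e\times f\mbox{ meets }K\}.
$$
When we sum over $p$, each edge $e$ occurs with both orientations. Therefore,
\begin{equation}\label{cancel}
\sum_{(p,Z)\prec K}j_{p,Z}=0 .
\end{equation}

Now let $K$ meet time zero, and let $(p,Z)\prec K$. The smallest rectangle containing $Z$ has sides of at most $|Z|<N/4$ points and lies in $\{|t|<N/4\}$. Its complement is connected and contains the circle $\{t=N\}$, and $j_{p,Z}$ vanishes on the edges of the complement. Hence $j_{p,Z}=\nabla g_{p,Z}$ for an integer-valued function $g_{p,Z}$ supported in the rectangle. By \eqref{cancel}, the sum of $g_{p,Z}$ over $(p,Z)\prec K$ is constant, and so it is zero. If $Z$ does not meet $\{t=0\}$, neither does its rectangle. Summing over the components that meet time zero, we find
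\begin{equation}\label{zero}
\sum_p\ \sum_{Z\subset Y_p}g_{p,Z}(z,0)=0\qquad\mbox{for all }z .
\end{equation}

By construction, the integer
$$
q_p^\infty=q_p(z,0)-\sum_{Z\subset Y_p}g_{p,Z}(z,0)
$$
does not depend on $z$. By \eqref{degree} and \eqref{zero}, $\sum_pq_p^\infty=1$. Choose $p$ with $q_p^\infty\ge1$. The sum over $Z$ is nonzero for at most $|Y_p|<\varepsilon N$ values of $z$, which proves the lemma.
\end{proof}

\subsection{The contour estimate}

Let $f_p$ be the fraction of the values of $z$ for which $q_p(z,0)\ge1$. Define the time-zero event
$$
\cB=\{f_p\le1-\varepsilon\mbox{ for all }p\}.
$$

\begin{lemma}\label{lem.contour}
There is $S_0=S_0(\varepsilon)$ such that $\PP_\Omega(\cB)\to0$ as $N\to\infty$, for every $S\ge S_0$ and every fixed $L$.
\end{lemma}

\begin{proof}
Since $W$ is not positive, we replace the union bound by inclusion and exclusion. We use two kinds of \emph{contours} $\gamma$, each with a size $|\gamma|$ and an event $\cA_\gamma$.
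\begin{enumerate}
\item A connected set $K\subset\Lambda\times I$ that meets time zero and has $|K|\ge N/4$. Its size is $|K|$, and its event is that $K$ is a component.
\item A pair $(p,Y)$, where $Y$ is a subset of the cylinder with $|Y|\ge\varepsilon N$, each connected component of which meets $\{t=0\}$. Its size is $|Y|$, and its event is $\{Y_p=Y\}$.
\end{enumerate}
By Lemma~\ref{lem.top}, $\mathbf 1_\cB\prod_\gamma(1-\mathbf 1_{\cA_\gamma})=0$ almost everywhere. Expanding the product gives
\begin{equation}\label{IE}
\PP_\Omega(\cB)=W(\cB)=\sum_{\cF\ne\emptyset}(-1)^{|\cF|+1}\,W\Big(\cB\cap\bigcap_{\gamma\in\cF}\cA_\gamma\Big),
\end{equation}
where $\cF$ runs over sets of contours.

Consider a term in which the intersection is nonempty, and put $\|\cF\|=\sum_{\gamma\in\cF}|\gamma|$. The contours of the first kind in $\cF$ are disjoint, and those of the second kind have distinct plaquettes. Let $\Gamma$ be the union of the sets $K$ and the sets $p\times Y$, where $p$ is identified with its four corners. A site is a corner of four horizontal plaquettes. Hence, on the intersection, $\Gamma$ contains at least $\|\cF\|/5$ bad points.

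Let $D$ be the $(R+1)$-neighborhood of the union of $\Gamma$ and the sets $p\times\{t=0\}$, $(p,Y)\in\cF$. The events $\cA_\gamma$, $\gamma\in\cF$, depend only on the history in $D$, and $|D|\le C\|\cF\|/\varepsilon$. By Lemma~\ref{lem.peierls}, the term is at most $\kappa^{\|\cF\|}$ in absolute value, where
$$
\kappa=(2S+1)^{C/\varepsilon}e^{-cS}.
$$
Thus \eqref{IE} yields
$$
\PP_\Omega(\cB)\le\exp\Big(\sum_\gamma\kappa^{|\gamma|}\Big)-1 .
$$

There are at most $L^2NC^m$ contours of the first kind of size $m$. For the second kind, the union of $Y$ and the circle $\{t=0\}$ is connected. So there are at most $L^2C^{m+N}\le L^2C^{(1+1/\varepsilon)m}$ such contours of size $m$. Choose $S_0$ so that $C^{1+1/\varepsilon}\kappa\le1/2$ for $S\ge S_0$. All contours have size at least $N\min\{\varepsilon,1/4\}$, and hence $\sum_\gamma\kappa^{|\gamma|}\to0$.
\end{proof}

\subsection{Selecting the position of the vortex}

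We now prove (ii). Fix $S\ge S_0$ and $L$. By Lemma~\ref{lem.contour}, for large even $N$ there is $p$ with
$$
\PP_\Omega(f_p>1-\varepsilon)\ge\frac1{2L^2}.
$$
We select this position at a vanishing cost in energy. Define
$$
O_z=\int\mathbf 1\{q(p\times\{z\})\ge1\}\,\Pi_{p\times\{z\}}(n)\,dn,\qquad X=\frac1N\sum_{z\in\T_N}O_z .
$$
The operators $O_z$ act on different layers and lie between $0$ and $1$. Choose an integer $j=j(L)$ with $(1-\varepsilon)(4L^2)^{-1/2j}\ge1-2\varepsilon$. In the expansion of $X^{2j}$, all but a fraction $O(j^2/N)$ of the terms involve distinct layers. Hence, for large $N$,
$$
\langle\Omega,X^{2j}\Omega\rangle\ge\int f_p^{2j}\,d\PP_\Omega-O(j^2/N)\ge\frac{(1-\varepsilon)^{2j}}{4L^2}.
$$
Put $\xi=X^j\Omega/\|X^j\Omega\|$. By Jensen's inequality,
$$
\langle\xi,X\xi\rangle=\frac{\langle\Omega,X^{2j+1}\Omega\rangle}{\langle\Omega,X^{2j}\Omega\rangle}\ge\langle\Omega,X^{2j}\Omega\rangle^{1/2j}\ge1-2\varepsilon .
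$$
On the other hand,
$$
\langle X^j\Omega,(H-E_0)X^j\Omega\rangle=\tfrac12\langle\Omega,[X^j,[H,X^j]]\Omega\rangle\le\tfrac{j^2}2\big\|[X,[H,X]]\big\|\le\frac{CSj^2}N .
$$
So we can choose $N=N(L)\ge L$ with $\langle\xi,(H-E_0)\xi\rangle\le1/L$.

Move $p$ to $p_0$, pass to the local gauge, average over vertical translations, and let $L\to\infty$. By Lemma~\ref{lem.limit}, a limit point $\omega$ is a vertically invariant ground state. The winding number with flux converges almost everywhere to the winding number without flux. Therefore $O_0$ converges in norm, and
$$
\PP_\omega(q(p_0)=1)\ge1-2\varepsilon .
$$
Since $\varepsilon$ was arbitrary, Theorem~\ref{thm.main} follows.\qed

\section{The XY model in higher dimensions}\label{sec.high}

For $d\ge4$, the core of the vortex has dimension at least two, and an infrared bound is enough to localize it. We detect the vortex through the cancellation of the order parameter around its core. For a finite nonempty set $B$, put
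$$
\bar s(B)=\frac1{|B|}\sum_{x\in B}\bar s_x,\qquad|\bar s(B)|^2=s^1(B)^2+s^2(B)^2 .
$$
Let $B_r=\{0,\dots,r-1\}^2\times\{0\}$ be a horizontal square. In this section, $C$ depends only on $d$.

\begin{theorem}\label{thm.high}
Let $d\ge4$ and $S\ge1/2$.
\begin{enumerate}
\item[(i)] Every periodic ground state satisfies $\omega(|\bar s(B)|^2)\ge1/3$ for every $B$.
\item[(ii)] For every $r\ge1$, there is a ground state $\omega$ that is invariant under vertical translations and satisfies $\omega(|\bar s(B_r)|^2)\le C/r^2$.
\end{enumerate}
\end{theorem}

\subsection{The infrared bound}

Let $\omega$ be as in Lemma~\ref{lem.localGD}, and assume that it is invariant under all translations $z\in\Z^{d'}$ in the admissible directions. Fix $j\in\{1,2\}$. On a flux lattice, take real numbers $b_u$ and put
$$
F_z=\sum_{u\in\T_L^2}b_u\,s^j_{(u,z)},\qquad|b|^2=\sum_ub_u^2 .
$$
On $\Z^d$, put $F_z=s_z^j$ and $|b|=1$. Let $dk$ be the uniform probability measure on $[-\pi,\pi)^{d'}$. Define the measure $\mu$ and the functions $D$ and $w$ by
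$$
\omega(F_0F_z)=\int e^{ik\cdot z}\mu(dk),\qquad D(k)=\sum_ze^{ik\cdot z}\omega([F_0,[H,F_z]]),
$$
$$
w(k)=2\sum_{i=1}^{d'}(1-\cos k_i).
$$
Since the $F_z$ commute, $\mu$ and $D$ are even. By \eqref{gs}, the trigonometric polynomial $D$ is nonnegative. The next bound is known for ground states on tori \cite{DLS,KLS}. Lemma~\ref{lem.localGD} extends it to the present setting.

\begin{lemma}\label{lem.IR}
On $\{k\ne0\}$,
$$
\mu(dk)\le\frac{|b|}2\sqrt{\frac{D(k)}{S\,w(k)}}\;dk .
$$
\end{lemma}

\begin{proof}
Let $g$ be a finitely supported real function on $\Z^{d'}$, and put $G=\sum_z(-\Delta g)(z)F_z$. Summation by parts gives $G=\sum_eh_e\cdot\nabla_e\bar s$, with $\|h\|_2^2=|b|^2\|\nabla g\|_2^2$.

Apply \eqref{localGD} with $A=1+t\lambda G$ and the field $th/S$, where $t,\lambda\in\R$. The terms of order $t$ give $\omega(G)=0$. The terms of order $t^2$, together with G1, give
$$
\frac{\lambda^2}2\,\omega([G,[H,G]])\ge2\lambda\,\omega(G^2)-\frac{\|h\|_2^2}{2S}.
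$$
Since $\lambda$ is arbitrary, $4S\,\omega(G^2)^2\le\|h\|_2^2\,\omega([G,[H,G]])$. In terms of $\psi=w^2|\hat g|^2$, this reads
$$
4S\Big(\int\psi\,d\mu\Big)^2\le|b|^2\int\frac\psi w\,dk\int\psi D\,dk .
$$
By uniform approximation of $\sqrt\psi/w$, this holds for every continuous even $\psi\ge0$ that vanishes near $0$. Concentrating $\psi$ near a pair of points $\pm k$ proves the lemma.
\end{proof}

\subsection{Order in periodic ground states}

We prove Theorem~\ref{thm.high}(i) using the sum rule of Kennedy, Lieb, and Shastry \cite{KLS}. First let $\omega$ be invariant under all translations and all permutations of the axes. Let $\mu^j$ and $D^j$ correspond to $F_z=s_z^j$, and put $\mu=\mu^1+\mu^2$. For neighbors $x,y$, set
$$
e=\omega(\bar s_x\cdot\bar s_y),\qquad e'=\omega(s_x^3s_y^3),\qquad\gamma(k)=\frac1d\sum_{i=1}^d\cos k_i .
$$
By G2 and comparison with a constant product state, $e\ge1$. For $G=\sum_xf_xs_x^1$, the commutation relations give
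$$
[G,[H,G]]=\frac1S\sum_{\{x,y\}}\Big((f_x^2+f_y^2)\,s_x^2s_y^2-2f_xf_y\,s_x^3s_y^3\Big),
$$
where superscripts on $s$ denote components. The same formula holds with components $1$ and $2$ interchanged. Hence
$$
D^1+D^2=\frac{2d}S(e-2e'\gamma).
$$
Nonnegativity at $\gamma=\pm1$ gives $2|e'|\le e$.

Now $w=2d(1-\gamma)$ and $\sqrt{D^1}+\sqrt{D^2}\le\sqrt{2(D^1+D^2)}$. Lemma~\ref{lem.IR} therefore yields
$$
e=\int\gamma\,d\mu\le\mu(\{0\})+\frac1S\sqrt{\frac e2}\;J,\qquad J=\int\gamma_+\sqrt{\frac{1+\gamma}{1-\gamma}}\,dk .
$$
We have $\int\gamma_+^2\,dk=1/(4d)$. Also, $\gamma$ is the average of the corresponding functions of three coordinates. By convexity, $\int(1-\gamma)^{-1}dk$ is at most its value in dimension three, which is $1.516\ldots<2$ \cite{Spi}. The Cauchy--Schwarz inequality gives $J^2\le3/(4d)\le3/16$. Since $1/S\le2$,
\begin{equation}\label{atom}
\mu(\{0\})\ge e-\sqrt{3e/8}\ge1-\sqrt{3/8}>\tfrac13 .
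\end{equation}

Next, let $\omega$ be an extreme point of the set of $\ell\Z^d$-invariant ground states. It is ergodic by G1. Taking $A=1$ and small $h$ in \eqref{localGD} shows that $M=\omega(\bar s_x)$ does not depend on $x$. Average $\omega$ over translations and permutations of the axes. For the averaged state, $\mu(\{0\})$ is the limit of the expectation of $|\bar s(B)|^2$ along large cubes. By G3, this limit is $|M|^2$. So \eqref{atom} gives, for every $B$,
$$
\omega(|\bar s(B)|^2)\ge|M|^2\ge\tfrac13 .
$$
The Krein--Milman theorem extends this to all $\ell\Z^d$-invariant ground states.\qed

\subsection{The vortex}

We prove Theorem~\ref{thm.high}(ii). On $\T_L^2\times\Z^{d-2}$ there is a vertically invariant ground state, obtained as a limit of averaged ground states on finite flux lattices. Choose an extreme one, $\omega_L$. By G1, it is ergodic.

For $u\in\T_L^2$, take the local gauge at $u$ that leaves the spin at $u$ unrotated. Let $M_u\in\R^2$ be the expectation of $\bar s(u+B_r)$ in this gauge. For neighbors $u,v$, the two squares differ in $2r$ sites. On their union, the two gauges differ by $\rho_{uv}$, up to angles of size $O(r^2/L^2)$. Hence, for large $L$,
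$$
|M_u-\rho_{uv}M_v|\le3/r .
$$
Suppose that $|M_u|>6/r$ for all $u$. Then the polar angles of the $M_u$ have $|\alpha|\le\pi/6$ on every edge. All their winding numbers vanish, which contradicts \eqref{degree}. Thus $|M_u|\le6/r$ for some $u$.

In the local gauge at this $u$, apply Lemma~\ref{lem.IR} with $b=r^{-2}$ on the square and $b=0$ elsewhere. Then $|b|^2=r^{-2}$. The commutation relations give $D(k)\le C|b|^2/S$. The function $w^{-1/2}$ is integrable, since $d-2\ge2$. By G3, $\mu(\{0\})=\omega_L(F_0)^2$. Summing over $j=1,2$, we obtain
$$
\omega_L\big(|\bar s(u+B_r)|^2\big)\le|M_u|^2+\frac C{r^2}\le\frac{36+C}{r^2}.
$$
Move $u$ to the origin and let $L\to\infty$. Any limit point is a ground state of \eqref{H} with the required properties.\qed

\begin{proof}[Proof of Corollary~\ref{cor.main}]
For $d=3$, maximize $\PP_\omega(q(p_0)=1)$ over all ground states. For $d\ge4$, fix a large $r$ and minimize $\omega(|\bar s(B_r)|^2)$. Both functionals are affine and weak$^*$ continuous. So the optimum is attained at an extreme ground state, which is pure by G1. By Theorems~\ref{thm.main} and~\ref{thm.high}, this state is not periodic.
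\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} F.~C. Alcaraz, S.~R. Salinas, and W.~F. Wreszinski, \emph{Anisotropic ferromagnetic quantum domains}, Phys. Rev. Lett. \textbf{75} (1995), 930--933.

\bibitem{AM} H. Araki and T. Matsui, \emph{Ground states of the XY-model}, Comm. Math. Phys. \textbf{101} (1985), 213--245.

\bibitem{BCS} M. Biskup, L. Chayes, and S. Starr, \emph{Quantum spin systems at positive temperature}, Comm. Math. Phys. \textbf{269} (2007), 611--657.

\bibitem{BCF} C. Borgs, J. Chayes, and J. Fr\"ohlich, \emph{Dobrushin states in quantum lattice systems}, Comm. Math. Phys. \textbf{189} (1997), 591--619.

\bibitem{BR} O. Bratteli and D.~W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, vols. 1 and 2, 2nd ed., Springer, 1987 and 1997.

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

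\bibitem{Dav} E.~B. Davies, \emph{Heat kernel bounds, conservation of probability and the Feller property}, J. Anal. Math. \textbf{58} (1992), 99--119.

\bibitem{Dob} R.~L. Dobrushin, \emph{Gibbs state describing coexistence of phases for a three-dimensional Ising model}, Theory Probab. Appl. \textbf{17} (1972), 582--600.

\bibitem{DLS} F.~J. Dyson, E.~H. Lieb, and B. Simon, \emph{Phase transitions in quantum spin systems with isotropic and nonisotropic interactions}, J. Stat. Phys. \textbf{18} (1978), 335--383.

\bibitem{FP} J. Fr\"ohlich and C.-E. Pfister, \emph{Spin waves, vortices, and the structure of equilibrium states in the classical XY model}, Comm. Math. Phys. \textbf{89} (1983), 303--327.

\bibitem{GM} C. Garban and N. de Montgolfier, \emph{Regularity theory for lattice based harmonic maps and low temperature Gibbs measures of the spin-$O(N)$ model}, arXiv:2610.16833.

\bibitem{GW} C.-T. Gottstein and R.~F. Werner, \emph{Ground states of the infinite $q$-deformed Heisenberg ferromagnet}, arXiv:cond-mat/9501123.

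\bibitem{KLS} T. Kennedy, E.~H. Lieb, and B.~S. Shastry, \emph{The XY model has long-range order for all spins and all dimensions greater than one}, Phys. Rev. Lett. \textbf{61} (1988), 2582--2584.

\bibitem{KN} T. Koma and B. Nachtergaele, \emph{The complete set of ground states of the ferromagnetic XXZ chains}, Adv. Theor. Math. Phys. \textbf{2} (1998), 533--558.

\bibitem{LL} G.~F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{Lieb} E.~H. Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem{Mat} T. Matsui, \emph{On ground states of the one-dimensional ferromagnetic XXZ model}, Lett. Math. Phys. \textbf{37} (1996), 397--403.

\bibitem{SV} S. Shlosman and Y. Vignaud, \emph{Dobrushin interfaces via reflection positivity}, Comm. Math. Phys. \textbf{276} (2007), 827--861.

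\bibitem{Spi} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\bibitem{YL} C. Yin and A. Lucas, \emph{Robust symmetry breaking in gapless quantum magnets}, arXiv:2603.13212.

\end{thebibliography}

\end{document}
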